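\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\Mtrop}{M_{g,n}^{\mathrm{trop}}}
\newcommand{\Lo}{\mathscr L^\circ_\Gamma(X)}
\newcommand{\To}{T^\circ_\Gamma(\Delta)}
\newcommand{\tC}{\mathsf C}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\Hom}{Hom}
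\DeclareMathOperator{\Aut}{Aut}

\title[Realizable tropical maps]{Realizable tropical maps: source curves and very affine charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan proved that tropicalization is continuous on the moduli space of maps from smooth curves to a toric variety, and that the realizable locus is closed and polyhedral. We give a short proof that never compactifies the space of maps and uses no logarithmic geometry. A tropical map is determined by its source curve and the position of one vertex. On a very affine chart of $\Mbar$, the sources of realizable maps form a coordinate slice of an ordinary tropical variety. This yields closedness, polyhedrality and the description by bend loci together, and with them the realizability of limits.
\end{abstract}

\maketitle

\section{Introduction}

A curve in an algebraic torus over a non-archimedean field determines a balanced piecewise linear map from a metric graph to $\RR^r$. The balanced maps obtained in this way are called \emph{realizable}. No general combinatorial test for realizability is known, and already in genus $1$ the answer depends on the edge lengths \cite{BPR16,RSW,Sp}. Ranganathan \cite{R17} found the general shape of the answer: realizable maps form a closed polyhedral subset of the tropical moduli space, described by tropical polynomials in the edge lengths.

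His proof goes through logarithmic stable maps and the skeleton of a stack of maps to an Artin fan. In this note we derive the full theorem from standard facts about stable curves and the fundamental theorem of tropical geometry.

\subsection{Statement of results}
Fix an algebraically closed field $k$ with the trivial valuation. Realizations may be defined over any valued extension of $k$. The setting of \cite{R17} is $k=\mathbb C$, and the choice $k=\overline{\mathbb Q}$ admits every valued field of equicharacteristic zero. The proofs do not use the characteristic.

\begin{maintheorem}[{\cite[Theorem A]{R17}}]\label{thm:limits}
Suppose that $[\tC_t\to\RR^r]$, $0\le t\le 1$, is a continuous path in the moduli space of parametrized tropical curves, and that its members with $t<1$ are realizable. Then so is the member with $t=1$.
\end{maintheorem}

This is a consequence of the main theorem. Let $X$ be a complete toric variety with fan $\Delta$, and let $\Gamma$ specify a genus $g$, a number $n$ of markings, and their contact orders. Write $\Lo$ for the stack of maps from smooth pointed curves to $X$ with these data. Write $\To$ for the corresponding space of tropical stable maps with finite edge lengths. It is glued from cones $\sigma_\Theta$ indexed by combinatorial types, and the relative interior $\sigma_\Theta^\circ$ is a finite cover of the open cell $\sigma_\Theta^\circ/\Aut(\Theta)$.

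By a \emph{tropical polynomial} we mean the minimum of a finite list of integral linear forms. Its \emph{bend locus} is the set where at least two entries of the list attain the minimum, and the bend locus of a collection is the intersection of those of its members. Entries may repeat; Remark~\ref{rem:repeat} shows that this must be allowed.

\begin{maintheorem}[{\cite[Theorem D]{R17}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item The map $\trop\colon\Lo^{\an}\to\To$ is continuous. It commutes with evaluation at the markings and with the forgetful maps to the moduli spaces of curves.
\item Its image, the realizable locus, is closed and polyhedral: the preimage of this locus in each $\sigma_\Theta$ is a finite union of closed rational polyhedral cones.
\item In each $\sigma_\Theta^\circ$, the realizable locus is a finite union of bend loci of finite collections of tropical polynomials in the edge lengths.
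\end{enumerate}
\end{maintheorem}

The two genus $1$ applications in \cite{R17} are deduced there from Theorem~\ref{thm:limits} and the work of Speyer \cite{Sp}. We do not revisit them.

\subsection{Further discussion}
The argument of \cite{R17} uses the properness of the space of logarithmic stable maps and the description of its minimal monoids \cite{AC,GS}. It also uses the logarithmic smoothness of the stack of maps to the Artin fan \cite{AW} and the construction of a skeleton for that stack. Closedness then comes from compactness, and polyhedrality from the fundamental theorem of tropical geometry. Of these ingredients we keep only the fundamental theorem, in its textbook form for subvarieties of a torus.

There are two other routes to results of this kind. Yu \cite{Yu} proves continuity and polyhedrality for a related space of tropical curves, using formal models, vanishing cycles and quantifier elimination for rigid subanalytic sets. Christ, He and Tyomkin \cite{CHT} use alterations and skeletons of strictly semistable pairs to show, in any characteristic, that the tropicalizations of the members of a family have polyhedral closure. Both papers also prove results that lie outside our scope. None of their tools is needed here.

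The work closest to ours concerns the double ramification locus in $\mathcal M_{g,n}$. Ulirsch and Zakharov \cite{UZ}, and Lam, Ng and Ranganathan \cite{LNR}, study the realizability of maps to $\RR$ through the tropicalization of this locus. For its general structure they draw on \cite{ACP,R17,U15}. That maps to a toric variety form a torus torsor over a higher rank version of the locus is also well known; see \cite{RUK}. The idea of forgetting the map is therefore not new. Likewise, reading edge lengths from \'etale charts of $\Mbar$ is the method of Abramovich, Caporaso and Payne \cite{ACP}, and passing to very affine open sets is a standard device, used for instance in Gubler's tropical charts \cite{Gub}.

Our contribution is to show that these ideas suffice for all of Theorem~\ref{thm:main}, by way of two observations. First, on a chart whose coordinate ring is generated by units, a point is integral exactly when those units have valuation zero. This turns the realizable locus into a finite union of slices of tropical varieties. Second, the only information lost with the map is the valuation of a leading coefficient at one marked point. This gives continuity.

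\subsection*{Prerequisites}
We assume the definition of the Berkovich analytification and quote three results: the properness and local structure of $\Mbar$, the slope formula on a single curve, and the fundamental theorem of tropical geometry. Each is stated where it is used. From \cite{R17} we take only definitions.

\section{Tropicalization through the source curve}

Any valued extension of $k$ embeds in one that is complete, algebraically closed, and has value group $\RR$. The letter $K$ always denotes such a field, and $R$ its valuation ring. We assume $2g-2+n>0$ until Section~\ref{sec:unstable}.

\subsection{Maps from smooth curves}
Let $T$ be the dense torus of $X$, with character lattice $M$ and cocharacter lattice $N$. The contact orders are vectors $c_1,\dots,c_n\in N$. We assume $\sum c_i=0$, since otherwise both moduli spaces are empty. An object of $\Lo$ is a family of smooth pointed genus $g$ curves $(C,p_1,\dots,p_n)$ with a map $f\colon C\to X$ that sends the complement of the markings to $T$ and satisfies
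\begin{equation}\label{eq:div}
\operatorname{div}(f^*\chi^m)=\sum_i\langle m,c_i\rangle\, p_i\qquad\text{for all } m\in M.
\end{equation}
A pointed curve over $K$ carries such a map if and only if the divisors on the right are principal. Indeed, one chooses functions for a basis of $M$, and the resulting map extends over the markings because $X$ is complete.

\subsection{Tropical curves and maps}
Let $G$ be a stable graph of genus $g$ with $n$ labelled legs. A vector $\ell\in\RR_{\ge0}^{E(G)}$ defines a stable tropical curve $G_\ell$, in which edges of length zero are contracted and the vertex genera are adjusted to preserve the total genus. The space $\Mtrop$ of stable tropical curves has the quotient topology from these finitely many orthants.

A \emph{matching} $\mu$ of stable graphs $G$ and $H$ consists of subsets $A\subset E(G)$ and $A'\subset E(H)$, together with an isomorphism $G/A\cong H/A'$. There are finitely many matchings. For $\lambda\in\RR^{E(H)}$, let $\mu^*\lambda\in\RR^{E(G)}$ be zero on $A$ and agree with $\lambda$, under the isomorphism, on the other edges. By definition,
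\begin{equation}\label{eq:match}
G_\ell\cong H_\lambda\iff \lambda|_{A'}=0\ \text{ and }\ \ell=\mu^*\lambda\ \text{ for some matching }\mu.
\end{equation}
Since $\mu^*$ is injective on the face $\lambda|_{A'}=0$, it follows that the map $\RR_{\ge0}^{E(H)}\to\Mtrop$ is closed with finite fibers. It is therefore proper.

A \emph{parametrized tropical curve} with data $\Gamma$ is a stable tropical curve $\tC$ with a continuous map $h\colon\tC\to N_\RR$ that is affine with slope in $N$ on each edge, has slope $c_i$ on the $i$th leg, and is \emph{balanced}: the outgoing slopes at each vertex sum to zero. For $v\in\tC$, let $\sigma_v\in\Delta$ be the cone containing $h(v)$ in its relative interior. Insert a bivalent vertex of genus $0$ at each interior point $v$ of an edge or leg whose slope is not in the span of $\sigma_v$. The result is a \emph{tropical stable map} to $\Delta$. Erasing the inserted vertices reverses the construction, so we identify the two notions.

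The \emph{combinatorial type} $\Theta$ records the subdivided graph, the slopes, and the cones $\sigma_v$ of its vertices. The closed cone $\sigma_\Theta$ consists of all choices of vertex positions $h(v)\in\sigma_v$ and nonnegative edge lengths that are compatible with the slopes. The space $\To$ is the colimit of these cones under face inclusions and automorphisms. A subset is thus closed exactly when its preimage in every $\sigma_\Theta$ is closed.

Define the \emph{source} and the \emph{position} of $h$ by
\[
\src(h)=\tC\in\Mtrop,\qquad \pos(h)=h(v_1)\in N_\RR,
\]
where $v_1$ is the vertex of the stable curve $\tC$ that carries the first leg. If $n=0$, the first paragraph of the next proof shows that $h$ is constant, and $\pos(h)$ is its value.

On $\sigma_\Theta$ the position is linear, and the source is $H_\lambda$. Here $H$ is the stable graph underlying $\Theta$, and
\begin{equation}\label{eq:lambda}
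\lambda\colon\sigma_\Theta\to\RR_{\ge0}^{E(H)}
\end{equation}
is the linear map that adds up the lengths of the pieces of each edge of $H$.

\begin{lemma}\label{lem:embed}
The map $(\src,\pos)\colon\To\to\Mtrop\times N_\RR$ is a closed topological embedding.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ have the same source, and let $m\in M$. The function $\langle m,h-h'\rangle$ is balanced and constant on the legs, so it attains its maximum at a vertex. The outgoing slopes at such a vertex are nonpositive and sum to zero, so they vanish. By connectedness the function is constant. Hence $(\src,\pos)$ is injective. It is continuous because it is continuous on each cone.

Next, there are finitely many types. Suppose $\langle m,h\rangle$ is nonconstant on an edge $e$. Choose a number $b$ strictly between its values at the ends of $e$, and add the balancing conditions at all vertices where $\langle m,h\rangle<b$. Edges joining two such vertices cancel. Edges leaving this set of vertices, including $e$, contribute positively. So the slope along $e$ has absolute value at most $\sum_i|\langle m,c_i\rangle|$. This leaves finitely many stable graphs with slopes. Each underlies finitely many types, because an edge or leg meets the relative interior of each cone of $\Delta$ in an interval.

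It now suffices to prove that the map is closed on each $\sigma_\Theta$. The values of $\lambda$ and $\pos$ determine the positions of the vertices of $H$. An inserted vertex $v$ then lies on a known line. This line meets the span of $\sigma_v$ at most once, so the position of $v$ is determined, and hence so are all the lengths. Thus the linear map $(\lambda,\pos)\colon\sigma_\Theta\to\RR_{\ge0}^{E(H)}\times N_\RR$ is injective, and therefore closed. The further map to $\Mtrop\times N_\RR$ is closed because $\RR_{\ge0}^{E(H)}\to\Mtrop$ is proper.
\end{proof}

\subsection{Tropicalization of a single map}\label{sec:pointwise}
Let $(C,p_1,\dots,p_n,f)$ be a $K$-point of $\Lo$. Since $\Mbar$ is proper \cite{DM,Kn}, the pointed curve has a stable model over $R$. Its \emph{skeleton} $\tC$ is the dual graph of the special fiber, where a node with local equation $xy=t$ has length $\val(t)$. The skeleton embeds in $C^{\an}$, and its $i$th leg converges to $p_i$.

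The \emph{slope formula} \cite[Theorem 5.15]{BPR13} states that if $\varphi$ is a unit on $C\smallsetminus\{p_1,\dots,p_n\}$, then the restriction of $\val\varphi$ to $\tC$ is affine with integer slope on each edge, is balanced, and has slope $\operatorname{ord}_{p_i}\varphi$ on the $i$th leg. By \eqref{eq:div}, the rule
\[
\langle m,h\rangle=\val(f^*\chi^m)|_{\tC}
\]
therefore defines a point $h=\trop(f)$ of $\To$. It is unchanged by extension of $K$. This is the tropicalization map of \cite{R17}, where the same function is restricted to a subdivision of $\tC$.

The compatibilities in Theorem~\ref{thm:main}(1) can be read off from the definition. The source of $h$ is the tropicalization of the pointed curve. Moreover, $h$ is a restriction of the continuous map $C^{\an}\to X^{\an}\to\overline\Delta$ to the extended tropicalization of $X$. Its limit along the $i$th leg is thus the tropicalization of $f(p_i)$.

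We also need a formula for the position. Let $z$ generate the ideal of the section $p_1$ on the stable model, near the closed point of that section. Let $a(m)\in K^\times$ be the value at $p_1$ of $z^{-\langle m,c_1\rangle}f^*\chi^m$. This defines the \emph{leading coefficient} $a\in\Hom(M,K^\times)=T(K)$, which depends on $z$ only through its differential at $p_1$. We claim that
\begin{equation}\label{eq:pos}
\pos(\trop f)=\val(a).
\end{equation}
Indeed, $z$ identifies the residue class of $p_1$ with the open unit disc, and this disc contains no other marking. On it, $z^{-\langle m,c_1\rangle}f^*\chi^m$ has no zeros or poles, so it has constant valuation. Hence $\langle m,h\rangle=\val a(m)+\langle m,c_1\rangle\val z$ along the first leg, and $\val z$ tends to $0$ at $v_1$. If $n=0$, we let $a$ be the value of the constant map $f$, and \eqref{eq:pos} still holds.

\subsection{Very affine charts}

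\begin{lemma}\label{lem:charts}
The stack $\Mbar$ has a finite \'etale cover by affine schemes $U$, each equipped with a stable graph $G$, functions $(t_e)_{e\in E(G)}$ and functions $u_1,\dots,u_s$, such that:
\begin{enumerate}
\item[(U1)] The locus $U^\circ$ of smooth curves is $\{\prod t_e\neq0\}$. If $x\in U(R)$ has smooth generic fiber, then that fiber has skeleton $G_{\val t(x)}$.
\item[(U2)] If $n\geq 1$, the cotangent line at $p_1$ is trivial on $U$.
\item[(U3)] The $u_j$ are units, and they generate the $k$-algebra $\mathcal O(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $k$-point $q$ of $\Mbar$, with dual graph $G$. The deformation theory of stable curves \cite[\S1]{DM}, \cite[\S2]{Kn} gives an \'etale neighborhood $U$ of $q$ and a smooth map $t\colon U\to\mathbb A^{E(G)}$ with the following property. The locus of nodes in the universal curve is a disjoint union of copies of the divisors $\{t_e=0\}$, and along the $e$th copy the curve is \'etale locally $xy=t_e$.

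For each $I\subset E(G)$, delete the components of the smooth scheme $\bigcap_{e\in I}\{t_e=0\}$ that miss $q$. The stratum on which exactly the $t_e$ with $e\in I$ vanish is then irreducible, with $q$ in its closure. The dual graph, with edges labelled by $I$, is constant along this stratum, so it is obtained from $G$ by contracting the other edges. This gives (U1), which persists when $U$ is shrunk.

Shrink $U$ to an affine neighborhood of $q$ satisfying (U2). Choose generators of $\mathcal O(U)$, and add constants so that none vanishes at $q$. Invert these generators and append their inverses to the list. This gives (U3). Finitely many such neighborhoods cover $\Mbar$.
\end{proof}

Fix these charts and the trivializations in (U2). By (U3), for $x\in U(K)$,
\begin{equation}\label{eq:integral}
x\in U(R)\iff \val u_1(x)=\dots=\val u_s(x)=0.
\end{equation}
Furthermore, \emph{every smooth pointed curve over $K$ is the generic fiber of an $R$-point of some chart}. Its stable model is an $R$-point of $\Mbar$, and this lifts to the \'etale cover because $R$ is henselian with algebraically closed residue field.

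\subsection{Continuity: Theorem~\ref{thm:main}(1)}
The space $\Lo^{\an}$ has the quotient topology from an atlas. It is therefore enough to take a family of maps over an affine $k$-scheme $S$ of finite type, and to prove continuity on $S^{\an}$. This space is locally compact and Hausdorff, so we may restrict to a compact subset $W$.

For each chart put $S_U=S\times_{\Mbar}U$. This scheme is finite over $S\times U$, since $\Mbar$ has finite diagonal. Let $W_U\subset S_U^{\an}$ be the closed set of points over $W$ at which $\val u_j=0$ for all $j$. Elements of $\mathcal O(S)$ and of $\mathcal O(U)$ are bounded on $W_U$. By integrality, so is every element of $\mathcal O(S_U)$. Thus $W_U$ is compact, by Tychonoff's theorem. The map $\coprod_U W_U\to W$ is surjective by the preceding subsection, so it is a quotient map.

The leading coefficient with respect to the trivialization (U2) is a morphism $a\colon S_U\to T$. By \eqref{eq:integral}, (U1) and \eqref{eq:pos}, the map $(\src,\pos)\circ\trop$ is given on $W_U$ by
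\[
x\longmapsto\bigl(G_{\val t(x)},\ \val a(x)\bigr).
\]
This is continuous, because the $t_e$ are units on $S_U$. Hence $(\src,\pos)\circ\trop$ is continuous on $W$, and by Lemma~\ref{lem:embed} so is $\trop$. The compatibilities were checked in Section~\ref{sec:pointwise}.\qed

\section{Proofs of the realizability theorems}

\subsection{Polyhedrality: Theorem~\ref{thm:main}(2) and (3)}
We use the fundamental theorem of tropical geometry, together with the existence of finite tropical bases, in the following form.

\begin{theorem}[{\cite[Theorems 2.6.6, 3.2.3 and 3.2.4]{MS}}]\label{thm:fund}
Let $Z\subset\Gm^d$ be a reduced closed subscheme over $k$. Its ideal contains a finite set of Laurent polynomials with the following property, for every $K$. A vector $w\in\RR^d$ lies in $\val(Z(K))$ if and only if, for each $F$ in the set, the minimum of $\langle\alpha,w\rangle$ over the exponents $\alpha$ occurring in $F$ is attained at least twice.
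\end{theorem}

For a chart $U$ with graph $G$, let $Z_U\subset U^\circ$ be the locus where all the divisors $\sum_i\langle m,c_i\rangle p_i$ are principal. A line bundle of degree zero is trivial exactly when it has a nonzero section, so $Z_U$ is closed by semicontinuity. By (U1) and (U3), the functions $(t,u)$ give a closed embedding
\[
Z_U\hookrightarrow\Gm^{E(G)}\times\Gm^s.
\]
Apply Theorem~\ref{thm:fund} to it. To each of the resulting polynomials $F$ attach the tropical polynomial
\[
P_F(\ell)=\min\bigl(\langle\alpha,\ell\rangle : t^\alpha u^\beta\text{ occurs in }F\bigr),
\]
with one entry for each monomial. Let $\Bend(U)\subset\RR_{\ge0}^{E(G)}$ be the bend locus of this finite collection. It is a finite union of closed rational polyhedral cones. A vector $\ell$ belongs to it exactly when $(\ell,0)\in\val(Z_U(K))$. By \eqref{eq:integral}, this says that
\begin{equation}\label{eq:slice}
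\Bend(U)=\{\val t(x): x\in Z_U(K)\cap U(R)\}.
\end{equation}

\begin{proposition}\label{prop:criterion}
A map $h\in\To$ is realizable if and only if $\src(h)\cong G_\ell$ for some chart $U$, with graph $G$, and some $\ell\in\Bend(U)$.
\end{proposition}

\begin{proof}
Suppose $h=\trop(f)$. The domain of $f$ is the generic fiber of a point $x\in U(R)$ of some chart, and $x\in Z_U(K)$ by \eqref{eq:div}. By (U1) and \eqref{eq:slice}, we may take $\ell=\val t(x)$.

Conversely, given $\ell$, choose $x$ as in \eqref{eq:slice}. Its generic fiber has skeleton $G_\ell$, and it carries a map $f$ satisfying \eqref{eq:div} because $x\in Z_U(K)$. So $\trop(f)$ and $h$ have the same source. Multiplying $f$ by $\tau\in T(K)$ translates $\trop(f)$ by $\val\tau$, which can be any vector in $N_\RR$. We may thus arrange that the positions agree as well. Then $\trop(f)=h$, by the injectivity in Lemma~\ref{lem:embed}.
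\end{proof}

Now fix a type $\Theta$, with $H$ and $\lambda$ as in \eqref{eq:lambda}. By Proposition~\ref{prop:criterion} and \eqref{eq:match}, the set of realizable points of $\sigma_\Theta$ is
\[
\bigcup_{U}\ \bigcup_{\mu}\ \bigl\{h\in\sigma_\Theta:\ \lambda(h)|_{A'}=0,\ \ \mu^*\lambda(h)\in\Bend(U)\bigr\},
\]
where $\mu$ runs over the matchings of the graph of $U$ with $H$. Both unions are finite, and $\lambda$ and $\mu^*$ are integral linear maps. So this set is a finite union of closed rational polyhedral cones. As this holds for every $\Theta$, the realizable locus is closed, and (2) follows.

On $\sigma_\Theta^\circ$ all coordinates of $\lambda$ are positive, so only matchings with $A'=\emptyset$ contribute. For these, the set indexed by $(U,\mu)$ is the bend locus of the tropical polynomials $P_F\circ\mu^*\circ\lambda$. This proves (3).\qed

\begin{remark}\label{rem:repeat}
Monomials of $F$ with the same exponent of $t$ give repeated entries of $P_F$. Such repetition cannot be avoided, as the following instance of the genus $1$ condition of \cite{BPR16,RSW} shows.

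Take $k=\mathbb C$, $X=\mathbb P^1$ and contact orders $(1,1,-2,1,-1)$. Join a vertex of genus $1$, by edges of lengths $\ell_1$ and $\ell_2$, to two vertices of genus $0$ carrying the legs $\{1,2,3\}$ and $\{4,5\}$ respectively. Map all three vertices to the origin. Realizing this map amounts to finding an elliptic curve with good reduction and marked points that have this skeleton and satisfy $p_1+p_2-2p_3+p_4-p_5=0$.

The formal logarithm identifies the kernel of reduction with the maximal ideal of $R$, and it preserves valuations. Let $x,y,w$ be the logarithms of $p_1-p_3$, $p_2-p_3$ and $p_4-p_5$. The requirements become
\[
\val x=\val y=\val(x-y)=\ell_1,\qquad \val w=\ell_2,\qquad x+y+w=0.
\]
They can be met exactly when $\ell_1\le\ell_2$. This half of the quadrant is the bend locus of $\min(\ell_1,\ell_1,\ell_2)$. If entries had to be distinct, a finite union of bend loci would be either nowhere dense or the whole quadrant.
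\end{remark}

\subsection{The unstable range}\label{sec:unstable}
It remains to prove Theorem~\ref{thm:main} when $2g-2+n\le0$. In this range there is no moduli space of stable curves to map to. Constant maps are unstable, so both moduli spaces are empty unless $(g,n)=(0,2)$ and $c_1=-c_2\ne0$.

In that case, the tropical stable maps are the lines of slope $c_1$. As in Lemma~\ref{lem:embed}, the bijection $\To\to N_\RR/\RR c_1$ is linear and injective on each of finitely many cones, so it is a homeomorphism. The maps $z\mapsto a\cdot c_1(z)$, for $a\in T$, form an atlas of $\Lo$. On this atlas, tropicalization is $a\mapsto\val(a)\bmod\RR c_1$, which is continuous and surjective. Compatibility with evaluation holds as in Section~\ref{sec:pointwise}. Every tropical map is realizable, so (2) holds, and (3) holds with the empty collection.\qed

\subsection{Limits of realizable curves: Theorem~\ref{thm:limits}}
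The data $\Gamma$ are constant along the path, so it is a path in $\To$ for any complete fan $\Delta$ in $\RR^r$. By Lemma~\ref{lem:embed}, the choice of fan does not affect the topology. By Theorem~\ref{thm:main}(2), the set of $t\in[0,1]$ for which $[\tC_t\to\RR^r]$ is realizable is closed. It contains $[0,1)$, so it contains $1$.\qed

\begin{thebibliography}{99}

\bibitem{ACP} D.~Abramovich, L.~Caporaso and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem{BPR13} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math. 605, 2013. arXiv:1404.0279.

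\bibitem{BPR16} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016).

\bibitem{CHT} K.~Christ, X.~He and I.~Tyomkin, \emph{Balancing properties of tropical moduli maps}, arXiv:2403.15686.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{Gub} W.~Gubler, \emph{Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros)}, arXiv:1303.7364.

\bibitem{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II: the stacks $M_{g,n}$}, Math. Scand. 52 (1983).

\bibitem{LNR} M.~Lam, C.~K.~Ng and D.~Ranganathan, \emph{Combinatorics of Hurwitz degenerations and tropical realizability}, arXiv:2410.20831.

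\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem{R17} D.~Ranganathan, \emph{Skeletons of stable maps II: superabundant geometries}, Res. Math. Sci. 4 (2017). arXiv:1609.07090.

\bibitem{RSW} D.~Ranganathan, K.~Santos-Parker and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry II}, Algebra Number Theory 13 (2019). arXiv:1709.00490.

\bibitem{RUK} D.~Ranganathan and A.~Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\bibitem{Sp} D.~Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory 8 (2014).

\bibitem{U15} M.~Ulirsch, \emph{Tropical compactification in log-regular varieties}, Math. Z. 280 (2015).

\bibitem{UZ} M.~Ulirsch and D.~Zakharov, \emph{Tropical double ramification loci}, arXiv:1910.01499.

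\bibitem{Yu} T.~Y.~Yu, \emph{Tropicalization of the moduli space of stable maps}, Math. Z. 281 (2015). arXiv:1407.8444.

\end{thebibliography}

\end{document}
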